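\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On Hermitian manifolds with prescribed Bismut holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

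\begin{abstract}
Yau asked what can be said about a compact Hermitian manifold whose holonomy group is a proper subgroup of $U(n)$. For K\"ahler metrics the possible groups are given by Berger's list, and there is an equally short list for the Bismut connection when its torsion is parallel. We show that no such list exists for general Hermitian metrics. Up to a trivial summand, every unitary representation of a compact connected Lie group is the Bismut holonomy representation of a compact Hermitian manifold. If the representation is irreducible, one trivial line suffices. Irreducibility of the holonomy does not restore a list for complete metrics of finite volume: for every irreducible $K\subset SU(d)$ and every $p>6d$, the group $SU(p)\cdot K$ acting on $\C^p\otimes \C^d$ occurs. We also realize the complexified isotropy representation of every irreducible Riemannian symmetric space by a complete metric, and $SO(7)\subset U(7)$ on a compact sevenfold.
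\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Problem 87 in Yau's list \cite{Yau} may be phrased as follows.

\begin{question}[Yau]\label{q:yau}
Suppose that the holonomy group of a compact Hermitian manifold $(M^n,g)$ is a proper subgroup of $U(n)$. What does this tell us about $M$?
\end{question}

When $g$ is K\"ahler, the answer starts from the theorems of de Rham and Berger \cite{Berger}. The restricted holonomy representation is a product of a trivial factor and irreducible ones, and each irreducible factor is
\begin{equation}\label{berger}
U(m),\quad SU(m),\quad Sp(m),\quad \text{or the isotropy representation of a Hermitian symmetric space.}
\end{equation}

When $g$ is not K\"ahler, a connection has to be chosen. Arbitrary linear connections can have arbitrary holonomy \cite{HO}, so one works with the connections that are determined by $g$. These form Gauduchon's line \cite{Gauduchon}
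\[
\nabla^s=(1-\tfrac s2)\nabla^c+\tfrac s2\nabla^b
\]
through the Chern connection $\nabla^c$ and the Bismut connection $\nabla^b$. The latter is the unique Hermitian connection with totally skew-symmetric torsion \cite{Bismut}. It is the connection whose holonomy defines Calabi--Yau and hyperk\"ahler geometry with torsion.

Yang and Zheng \cite{YZ} proposed to begin with the smallest case of Question \ref{q:yau}, that of a flat $\nabla^s$. For compact manifolds this case is now settled. Boothby \cite{Boothby} treated $s=0$, and Wang, Yang and Zheng \cite{WYZ} treated $s=2$. For all other $s$ the metric is K\"ahler, as conjectured in \cite{YZ} and proved by Lafuente and Stanfield \cite{LS}.

Less is known when the holonomy is not discrete. Moroianu and Perri \cite{MP} studied parallel vector fields on locally conformally K\"ahler manifolds. Ni \cite{Ni} recently obtained a Berger type list under the assumption of parallel torsion. For the Bismut connection his theorem says that if the torsion is parallel and nonzero, and the restricted holonomy is irreducible on $T^{1,0}M$, then the holonomy is the complexified adjoint representation of a compact simple Lie group. This leads to the following form of Yau's question.

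\begin{question}\label{q:list}
Which subgroups of $U(n)$ are holonomy groups of Bismut connections? Is there a list like \eqref{berger} without any assumption on the torsion?
\end{question}

The purpose of this article is to show that there is no such list. Below, the \emph{Bismut holonomy} of $(M,g)$ is the full holonomy group of $\nabla^b$, viewed as a subgroup of $U(n)$ up to conjugacy. Dimensions of Hermitian manifolds are complex, and \emph{irreducible} means irreducible over $\C$. Our first result determines the compact connected groups that occur on compact manifolds, up to trivial summands.

\begin{theorem}\label{thm:compact}
Let $H\subset U(m)$ be any compact connected subgroup.
\begin{enumerate}
\item Let $r\geq 1$ be such that the center of $H$ has dimension at most $2r$. Then there is a compact Hermitian manifold of dimension $m+r$ with Bismut holonomy $H\times\{1\}\subset U(m+r)$.
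\item If $H$ is semisimple, there is a projective manifold of dimension $m+2$ carrying a Hermitian metric with Bismut holonomy $H\times U(2)\subset U(m+2)$.
\end{enumerate}
\end{theorem}

In particular, every irreducible compact connected subgroup of $U(n-1)$ is the Bismut holonomy of a compact Hermitian $n$-fold. Part (2) shows that the phenomenon is not tied to parallel vector fields, nor to manifolds without K\"ahler metrics.

The representations in Theorem \ref{thm:compact} are reducible, so one may still hope for a list of the irreducible ones. Our main result rules this out, even for complete metrics of finite volume.

\begin{theorem}\label{thm:finite}
Let $K\subset SU(d)$, $d\geq 2$, be any irreducible compact connected subgroup, and let $p>6d$. Then there is a complete Hermitian manifold of dimension $pd$, with finite volume and bounded curvature, whose Bismut holonomy is $SU(p)\cdot K$ acting on $\C^p\otimes\C^d$.
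\end{theorem}

These representations are irreducible, and none of them appears in \eqref{berger} or in Ni's list. Thus a list of irreducible Bismut holonomy groups would have to contain, as tensor factors, all irreducible representations of all compact semisimple groups.

There are also many new holonomy groups of real type. We regard $SO(n)$ as a subgroup of $U(n)$ in the usual way.

\begin{theorem}\label{thm:real}
\begin{enumerate}
\item Let $H\subset SO(n)$ be the isotropy group of a simply connected irreducible Riemannian symmetric space, or $G_2\subset SO(7)$, or $Spin(7)\subset SO(8)$. Then $H\subset U(n)$ is the Bismut holonomy of a complete Hermitian manifold of dimension $n$.
\item There is a compact Hermitian manifold of dimension $7$ with Bismut holonomy $SO(7)\subset U(7)$.
\end{enumerate}
\end{theorem}

By part (2), the two known lists fail to cover the irreducible holonomy groups even for compact manifolds. If completeness is dropped, no restriction remains.

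\begin{proposition}\label{prop:local}
Every irreducible compact connected subgroup of $U(n)$ is the Bismut holonomy of a (possibly incomplete) Hermitian manifold of dimension $n$.
\end{proposition}

We do not settle the case where compactness and irreducibility are imposed together. The manifolds in Theorem \ref{thm:finite} have two cusp-like ends, and $SO(7)$ is the only new irreducible group that we realize on a compact manifold.

\begin{question}
Apart from $Sp(m)\cdot U(1)$, the groups in \eqref{berger}, their semisimple parts and the adjoint representations, is $SO(7)$ the only irreducible Bismut holonomy group of a compact Hermitian manifold?
\end{question}

The main idea is to work with an auxiliary Hermitian connection, often a flat one, whose torsion $2$-forms lie in the prescribed Lie algebra $\fh\subset\Lambda^{1,1}$. The Bismut connection then differs from it by an $\fh$-valued $1$-form. The simplest source of such connections is a torus bundle, but there the fibers produce parallel vector fields. To obtain irreducible holonomy we let $\fh$ act on the fiber directions as well. This makes the fiber metric variable, and in general it blows up at finite distance. A linear algebra condition, \eqref{pencil} below, prevents the blow-up and makes the volume finite.

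Several ingredients have predecessors. The Bismut connection of a torus bundle is well known \cite{GGP}, and Section 3 applies it to nilmanifolds built from representations as in \cite{Gordon}. For $\fh\subset\mathfrak{sp}(m)$ this is the mechanism behind the examples of Dotti and Fino \cite{DF}. Holonomy generated by brackets of constant connection coefficients was studied by Agricola and Friedrich \cite{AF}. The frames in Section 4 are instances of the twist construction of Swann \cite{Swann}. The quotient in Section 5 was suggested by the coset models of string theory \cite{KS}. The homogeneous space $Spin_0(7,1)/G_2$, which covers the sevenfold in Theorem \ref{thm:real}, appears in \cite{Ni} with a different connection, whose holonomy is $G_2$; see also \cite{KY}.

In Section 2 we prove the lemmas on which all the constructions rest. Section 3 contains the proof of Theorem \ref{thm:compact}. In Section 4 we prove Theorem \ref{thm:finite} and Proposition \ref{prop:local}, and treat $G_2$ and $Spin(7)$. The proof of Theorem \ref{thm:real} is completed in Section 5.

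\section{Preliminaries}

Let $V$ be a Hermitian vector space. We regard it as a real vector space with complex structure $J$ and real inner product $\langle\,,\rangle$. To $\xi\in\fu(V)$ we attach the real $(1,1)$-form
\[
F_\xi(x,y)=\langle \xi x,y\rangle ,
\]
and for a family $\xi_1,\dots,\xi_k$ we write $F_a=F_{\xi_a}$. The torsion of a connection $D$ is $T^D(x,y)=D_xy-D_yx-[x,y]$. We write $Y^\flat=g(Y,\cdot)$.

\begin{lemma}\label{lem:bismut}
Let $(M,g,J)$ be an almost Hermitian manifold and $D$ a connection with $Dg=0$ and $DJ=0$. Suppose that locally
\[
T^D=\sum_a F_a\otimes Y_a
\]
for some skew-Hermitian endomorphisms $\xi_a$ and vector fields $Y_a$. Then $J$ is integrable, and the Bismut connection is
\begin{equation}\label{bismut}
\nabla^b=D+\sum_a Y_a^\flat\otimes \xi_a .
\end{equation}
In particular, if $D$ is a connection on an $H$-structure, $H\subset U(n)$, and the $\xi_a$ take values in $\fh$, then the Bismut holonomy is contained in $H$.
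\end{lemma}

\begin{proof}
Since $DJ=0$, the Nijenhuis tensor of $J$ equals
\[
T^D(x,y)-T^D(Jx,Jy)+JT^D(Jx,y)+JT^D(x,Jy).
\]
This vanishes because $T^D$ has type $(1,1)$. The right hand side of \eqref{bismut} is a Hermitian connection, and its torsion $T$ satisfies
\[
g(T(x,y),z)=\sum_a\big\{F_a(x,y)Y_a^\flat(z)+F_a(y,z)Y_a^\flat(x)+F_a(z,x)Y_a^\flat(y)\big\}.
\]
This is a $3$-form, so the connection is $\nabla^b$.
\end{proof}

Lower bounds for the holonomy will come from the next observation.

\begin{lemma}\label{lem:constant}
Let $\eta_1,\dots,\eta_k\in\fu(V)$ generate the Lie algebra $\fh$. Then the holonomy algebra of the connection $d+\sum_b\eta_b\,dt_b$, over any connected open subset of $\R^k$, contains $[\fh,\fh]$.
\end{lemma}

\begin{proof}
The curvature has the constant components $[\eta_a,\eta_b]$. On constant endomorphisms, the covariant derivative along $\partial/\partial t_c$ is $\ad\eta_c$. The holonomy algebra contains the curvature and all its covariant derivatives \cite[Ch.~II, \S 10]{KN}. So it contains all iterated brackets of the $\eta_a$ of length at least two, and these span $[\fh,\fh]$.
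\end{proof}

Most of our metrics will be given by a global unitary frame, in the following way.

\begin{lemma}\label{lem:frame}
Let $H\subset U(V)$ be compact and connected, and let $\xi_1,\dots,\xi_k$ generate its Lie algebra $\fh$. Let $M$ be a connected manifold with vector fields $X_v$, depending linearly on $v\in V$, such that $v\mapsto X_v$ is an isomorphism onto each tangent space. Suppose that there are pointwise independent vector fields $Y_1,\dots,Y_k$ with
\begin{equation}\label{relations}
[X_u,X_v]=-\sum_aF_a(u,v)\,Y_a,\qquad [X_v,Y_a]=0,\qquad [Y_a,Y_b]=0 .
\end{equation}
Transfer $J$ and $\langle\,,\rangle$ from $V$ to $M$ by the frame. Then $M$ is a Hermitian manifold, the connection form of $\nabla^b$ in this frame is
\[
\Gamma=\sum_aY_a^\flat\,\xi_a ,
\]
and the Bismut holonomy lies between $[H,H]$ and $H$.
\end{lemma}

\begin{proof}
The flat connection that makes every $X_v$ parallel has torsion $\sum F_a\otimes Y_a$. Lemma \ref{lem:bismut} therefore gives everything except the lower bound.

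The local flows of the $Y_a$ preserve the frame and each $Y_b$. So the invertible matrix $g(Y_a,Y_b)$ is constant along them. Pull $\Gamma$ back by the local $\R^k$-action that they generate. We get $\sum\eta_b\,dt_b$, where the $\eta_b=\sum_a g(Y_a,Y_b)\xi_a$ are constant and have the same span as the $\xi_a$. Now apply Lemma \ref{lem:constant}.
\end{proof}

To form compact quotients we need generators that are rational. The first assertion below is standard (compare \cite{Morris}), and we recall the argument.

\begin{lemma}\label{lem:rational}
Let $H\subset U(W)$ be compact and connected. There is a $\Q(i)$-form $W_\Q$ of $W$ on which the Hermitian product takes values in $\Q(i)$, and such that the elements of $\fh$ preserving $W_\Q$ are dense in $\fh$. We call these elements rational. If $k\geq2$ and $k$ is at least the dimension of the center of $H$, then $\fh$ is generated by $k$ rational elements.
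\end{lemma}

\begin{proof}
Choose a maximal torus, with Lie algebra $\mathfrak t$, and Chevalley root vectors $e_\alpha\in\fh_\C$ with $e_\alpha^*=e_{-\alpha}$. Let $\fg_\Q$ be the $\Q$-span of the $e_\alpha$ and of the elements of $i\mathfrak t$ with rational eigenvalues. Since $H$ is compact, $\fg_\Q$ is a $\Q$-form of $\fh_\C$, and it is stable under taking adjoints.

Decompose $W$ orthogonally into irreducible summands, and choose a highest weight vector of length one in each. The $\fg_\Q$-module $W_0$ generated by these vectors is a $\Q$-form of $W$. The Hermitian product is rational on $W_0$, as one sees by moving lowering operators across it. Put $W_\Q=W_0\oplus iW_0$. It is preserved by $\fh\cap(\fg_\Q\oplus i\fg_\Q)$, which is dense in $\fh$.

The semisimple algebra $[\fh,\fh]$ is generated by two elements $\eta_1,\eta_2$ \cite{Kuranishi}. Put $\eta_a=0$ for $a>2$, and let $\zeta_1,\dots,\zeta_k$ span the center. The iterated brackets of the elements $\eta_a+\zeta_a$ span $[\fh,\fh]$, so these elements generate $\fh$. Generating $\fh$ is an open condition, so we may move them to rational elements.
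\end{proof}

\section{The compact manifolds}

In this section we prove Theorem \ref{thm:compact}. Apply Lemma \ref{lem:rational} to $W=\C^m$. Take $k=2r$ in part (1) and $k=2$ in part (2), and let $\xi_1,\dots,\xi_k$ be rational generators of $\fh$.

A basis of $W_\Q$ spans a $\Z[i]$-lattice $\Lambda$, and $A=\C^m/\Lambda\cong(\C/\Z[i])^m$ is an abelian variety. After multiplying the $\xi_a$ by an integer, the forms $F_a$ are integral on $\Lambda$. Hence there is a principal bundle $Q\to A$ with group $T^k=\R^k/\Z^k$ and a connection $(\theta_1,\dots,\theta_k)$ such that $d\theta_a=F_a$. Let $Y_a$ be the vertical fields dual to the $\theta_a$, and let $X_v$ be the horizontal lift of $v\in\C^m$. Then \eqref{relations} holds.

\begin{proof}[Proof of Theorem \ref{thm:compact}(1)]
Take $M=Q$ and $V=\C^m\oplus\C^r$, with $H$ acting trivially on $\C^r$. For a real orthonormal basis $z_1,\dots,z_{2r}$ of $\C^r$, put $X_{z_a}=Y_a$. Lemma \ref{lem:frame} applies, with $Y_a^\flat=\theta_a$. So the holonomy is contained in $H\times\{1\}$.

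For $u,v\in\C^m$ the Bismut curvature is
\[
R^b(X_u,X_v)=\sum_aF_a(u,v)\,\xi_a .
\]
Suppose that a linear functional $\ell$ on $\fh$ annihilates all these elements. Then $\sum\ell(\xi_a)F_a=0$, that is, $\sum\ell(\xi_a)\xi_a=0$. Applying $\ell$ gives $\sum\ell(\xi_a)^2=0$. So the curvature spans the same space as the $\xi_a$, and the holonomy algebra is all of $\fh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}(2)]
Let $T^2$ act on $\C\mathbb P^2$ in the standard way, and put $M=Q\times_{T^2}\C\mathbb P^2$. Since each $F_a$ has type $(1,1)$, the form $\theta_a$ defines a Chern connection on a holomorphic line bundle $L_a$. Thus $M=\mathbb P(\mathcal O\oplus L_1\oplus L_2)$ is projective. The horizontal distribution is invariant under $J$ and is complex linearly identified with $TA$. Give it the flat metric of $A$, give the fibers the Fubini--Study metric, and make the two orthogonal.

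The fields $X_v$ and $Y_a$ descend to $M$ and still satisfy \eqref{relations}. Here $Y_1,Y_2$ generate the torus action on the fibers. Define a connection $D$ by the following rules, in which $Z$ and $Z'$ are vertical fields:
\begin{itemize}
\item $DX_v=0$;
\item $D_{X_v}Z=[X_v,Z]$;
\item $D_ZZ'$ is given by the Levi-Civita connection of the fiber.
\end{itemize}
The flow of $X_v$ maps fibers to fibers by holomorphic isometries, so $D$ is Hermitian. Its torsion is $\sum F_a\otimes Y_a$. By Lemma \ref{lem:bismut}, $\nabla^b$ agrees with $D$ on the vertical bundle, and it has connection form $\sum Y_a^\flat\xi_a$ on the horizontal bundle. Hence the holonomy is contained in $H\times U(2)$.

Let $\hol\subset\fh\oplus\fu(2)$ be the holonomy algebra. Restricting to a fiber shows that $\hol$ maps onto $\fu(2)$. Restricting to a two-dimensional orbit of $T^2$ and using Lemma \ref{lem:constant} shows that $\hol$ maps onto $[\fh,\fh]=\fh$.

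Now take a fixed point of $T^2$ in a fiber, and nonzero vectors $x,y$ in the two different weight lines there. At this point $Y_a=0$ and $dY_a^\flat(x,y)=0$. So $R^b(x,y)$ has zero $\fh$-component, while its $\fu(2)$-component is the Fubini--Study curvature, a nonzero element of $\su(2)$. The intersection $\hol\cap\fu(2)$ is an ideal of $\fu(2)$, so it contains $\su(2)$. Finally, $[\hol,\hol]$ lies in $\fh\oplus\su(2)$ and maps onto $\fh$. Hence $\fh\subset\hol$, and $\hol=\fh\oplus\fu(2)$.
\end{proof}

\section{Manifolds with irreducible holonomy}

In Section 3 the group $H$ acted trivially on the vectors $z_a$ that correspond to the fiber directions. We now remove this restriction.

Let $\xi_1,\dots,\xi_k$ generate $\fh\subset\fu(V)$. Let $z_1,\dots,z_k\in V$ be orthonormal for $\langle\,,\rangle$, and assume that
\begin{equation}\label{isotropic}
F_a(z_b,z_c)=0\qquad\text{for all } a,b,c .
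\end{equation}
Let $E$ be the real orthogonal complement of the $z_a$. On $E\times\R^k$, with coordinates $(y,t)$, put $Y_a=\partial/\partial t_a$ and
\begin{equation}\label{model}
X_v=\partial_v-\frac12\sum_aF_a(y,v)\,Y_a\quad(v\in E),\qquad
X_{z_b}=\sum_aA_{ab}(y)\,Y_a ,
\end{equation}
where
\[
A_{ab}(y)=\delta_{ab}-F_a(y,z_b)=\delta_{ab}+\langle y,\xi_az_b\rangle .
\]
For $u,v\in E$ we have
\[
[X_u,X_v]=-\sum_a F_a(u,v)Y_a,\qquad [X_u,X_{z_b}]=-\sum_a F_a(u,z_b)Y_a,\qquad [X_{z_b},X_{z_c}]=0 .
\]
By \eqref{isotropic}, these are the relations \eqref{relations}. So Lemma \ref{lem:frame} applies on the connected component $M$ of $\{\det A\neq0\}$ that contains $\{y=0\}$.

\begin{proof}[Proof of Proposition \ref{prop:local}]
For $n\leq2$, the groups in question are holonomy groups of K\"ahler metrics. Let $n\geq3$. By Schur's lemma, $\fh$ is either $[\fh,\fh]$ or $[\fh,\fh]\oplus\R J$. Choose generators $\eta_1,\eta_2$ of $[\fh,\fh]$, and put $\xi_2=\eta_2$. In the first case put $\xi_1=\eta_1$. In the second put $\xi_1=\eta_1+cJ$, with $c$ so large that $\xi_1$ is invertible.

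Choose a unit vector $z_1$, and a unit vector $z_2$ orthogonal to $z_1$, $\xi_1z_1$ and $\xi_2z_1$. Then \eqref{isotropic} holds, so the holonomy of $M$ lies between $[H,H]$ and $H$. This settles the first case.

In the second case we must show that the trace of the curvature, $(\tr\xi_1)\,dY_1^\flat$, is not identically zero. For $u,v\in E$ we have $Y_1^\flat(X_u)\equiv 0$, so at $y=0$
\[
dY_1^\flat(X_u,X_v)=\sum_aF_a(u,v)\,g(Y_1,Y_a)=F_1(u,v).
\]
The form $F_1$ is nondegenerate and $\dim_\R E=2n-2>n$. So $F_1$ does not vanish on $E$.
\end{proof}

If $A(y)$ is invertible for every $y$, then $M=E\times\R^k$ is complete. Indeed, $(y,t)\mapsto y$ is a Riemannian submersion, so $y$ stays bounded along a curve of finite length. On a region where $y$ is bounded, the metric is uniformly equivalent to the Euclidean one.

\begin{proof}[Proof of Theorem \ref{thm:real}(1) for $G_2$ and $Spin(7)$]
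Let $V=\C^n$, with $n=7$ or $8$. Choose orthonormal vectors $z_1,z_2,w\in\R^n$. For $G_2$, we also require $w\perp z_1\times z_2$. Let $\fh_a$ be the stabilizer of $z_a$, and let $\fl=\fh_1\cap\fh_2$. The chain $\fl\subset\fh_1\subset\fh$ is
\[
\su(2)\subset\su(3)\subset\fg_2\qquad\text{or}\qquad \su(3)\subset\fg_2\subset\mathfrak{spin}(7).
\]
Both groups act transitively on orthonormal pairs. So there are $\xi_1\in\fh_1$ and $\xi_2\in\fh_2$ with $\xi_1z_2=w=-\xi_2z_1$.

We claim that $\fl$ and $\xi_1$ generate $\fh_1$. For $Spin(7)$ this holds because $\su(3)$ is maximal in $\fg_2$. For $G_2$, the only subalgebra strictly between $\su(2)$ and $\su(3)$ is $\fu(2)$. Its elements send $z_2$ into $\R(z_1\times z_2)$, so it does not contain $\xi_1$. This proves the claim. Since $\fh_1$ is maximal in $\fh$ and $\xi_2\notin\fh_1$, it follows that $\fl,\xi_1,\xi_2$ generate $\fh$.

Let $\xi_3,\xi_4$ generate $\fl$, and put $z_3=Jz_1$, $z_4=Jz_2$. All the vectors $\xi_az_b$ lie in $\C w$, so \eqref{isotropic} holds. The last two rows of $A(y)$ are those of the identity matrix. Its upper left block is $\left(\begin{smallmatrix}1&\rho\\-\rho&1\end{smallmatrix}\right)$, where $\rho=\langle y,w\rangle$. Thus $\det A=1+\rho^2$, and $M$ is complete. As $H$ is semisimple, the holonomy is $H$.
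\end{proof}

To get finite volume, we arrange that $A$ depends on the single variable $\rho$, and we compactify all the other directions. Let $k$ be even, and let $\eps=(\eps_{ab})$ be the skew-symmetric block diagonal matrix with $\eps_{12}=\eps_{34}=\dots=1$, so that $\eps^2=-1$.

\begin{proposition}\label{prop:cusp}
Let $H\subset U(V)$ be compact, connected and semisimple, and let $\xi_1,\dots,\xi_k$ generate $\fh$. Let $z_1,\dots,z_k,w\in V$ be orthonormal vectors with
\begin{equation}\label{pencil}
\xi_az_b=\eps_{ab}\,w\qquad\text{for all } a,b .
\end{equation}
Suppose that the real vector space $V$ has a $\Q$-form for which $\langle\,,\rangle$, the $\xi_a$, the $z_a$ and $w$ are rational. Then $H$ is the Bismut holonomy of a complete Hermitian manifold with finite volume and bounded curvature.
\end{proposition}

\begin{proof}
Let $E'$ be the real orthogonal complement of $z_1,\dots,z_k,w$. Consider the nilpotent Lie algebra spanned by central elements $Y_1,\dots,Y_k$ and by elements $Z_v$, linear in $v\in E'$, with
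\begin{equation}\label{nil}
[Z_u,Z_v]=-\sum_aF_a(u,v)\,Y_a .
\end{equation}
Its structure constants are rational. By Malcev's theorem \cite{Malcev} there is a compact nilmanifold $N$ on which it acts by a global frame.

Put $Z_{z_b}=Y_b$, so that $Z_v$ is defined for all $v\perp w$. For such $v$, \eqref{pencil} gives $F_a(v,z_b)=-\eps_{ab}\langle v,w\rangle=0$. Hence \eqref{nil} holds for all $u,v\perp w$.

On $M=\R\times N$, with coordinate $\rho$ on $\R$, define
\[
X_w=\frac{\partial}{\partial\rho},\qquad X_v=Z_v-\rho\sum_aF_a(w,v)\,Y_a\quad(v\perp w).
\]
These fields satisfy \eqref{relations}. Since $F_a(w,z_b)=-\eps_{ab}$, we have
\[
X_{z_b}=\sum_a(\delta_{ab}+\rho\,\eps_{ab})\,Y_a,\qquad \det(1+\rho\eps)=(1+\rho^2)^{k/2}.
\]
So the $X_v$ form a frame at every point. By Lemma \ref{lem:frame}, $M$ is Hermitian with Bismut holonomy $H$.

The function $\rho$ is proper and $|d\rho|=1$, so the metric is complete. The volume form is $(1+\rho^2)^{-k/2}d\rho\wedge\nu_N$ for a fixed volume form $\nu_N$ on $N$. As $k\geq2$, the volume is finite.

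Finally, the structure functions of the orthonormal frame are constant linear combinations of the entries of
\[
(1+\rho\eps)^{-1}=\frac{1-\rho\eps}{1+\rho^2}.
\]
They are bounded together with all their derivatives. So the Riemannian and Bismut curvatures are bounded.
\end{proof}

It remains to find generators satisfying \eqref{pencil}.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Schur's lemma, $K$ is semisimple. Let $W$ be the dual of the representation $\C^d$, and write
\[
\C^p=W^{\oplus5}\oplus\C^r,\qquad r=p-5d\geq d+1\geq3 .
\]
Put $V=\Hom(W,\C^p)\cong\C^p\otimes\C^d$, with $\langle z,z'\rangle=\frac1d\operatorname{Re}\tr(z^*z')$. The algebra $\fh=\su(p)\oplus\fk$ acts on $V$ by
\[
(C,\kappa)\,z=Cz-z\kappa .
\]
Lemma \ref{lem:rational}, applied to $K\subset U(W)$, and the standard $\Q(i)$-form of $\C^r$ give a $\Q$-form of $V$ on which $\langle\,,\rangle$ is rational.

\smallskip
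\emph{The generators.} Let $z_1,z_2,z_3,z_4,w\in V$ be the inclusions of the five copies of $W$. They are orthonormal and rational. For any $\mu,\mu'\in V$ with orthogonal images, write
\[
\mu\wedge\mu'=\mu\,\mu'^*-\mu'\mu^*\in\su(p).
\]
Put $R_b=w\wedge z_b$, so that $R_bz_c=\delta_{bc}w$. Choose a rational injective map $\nu\colon W\to\C^r\subset\C^p$, and put $S=\nu\wedge w$. Then $Sz_b=0$ for all $b$. Consider also the semisimple subalgebra
\[
\fl=\big\{\big(\diag(\kappa,\kappa,\kappa,\kappa,\kappa,C),\,\kappa\big):\ \kappa\in\fk,\ C\in\su(r)\big\}\cong\fk\oplus\su(r).
\]
It annihilates $w$ and every $z_b$, and it commutes with every $R_b$. Its rational elements are dense in it, so it has two rational generators $\lambda_3,\lambda_4$. Define
\[
\xi_1=R_2,\qquad \xi_2=-R_1,\qquad \xi_3=R_4+S+\lambda_3,\qquad \xi_4=-R_3+\lambda_4 .
\]
These elements are rational and satisfy \eqref{pencil} with $k=4$. By Proposition \ref{prop:cusp}, it suffices to show that the subalgebra $\fg$ which they generate is $\fh$.

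\smallskip
\emph{Step 1: $\fl\subset\fg$.} We have $R_1w=-z_1$ and $R_1z_1=w$. So if the image of $\mu$ is orthogonal to the images of $w$ and $z_1$, then
\[
[R_1,\mu\wedge w]=-\mu\wedge z_1,\qquad [R_1,\mu\wedge z_1]=\mu\wedge w .
\]
Hence $(\ad R_1)^2$ acts as $-1$ on $R_3$, $R_4$ and $S$, and it vanishes on $\fl$. Applying it to $\xi_3$ and $\xi_4$, we find that $\fg$ contains $R_4+S$, $R_3$, $\lambda_3$ and $\lambda_4$. In particular $\fl\subset\fg$, and so $\su(r)\subset\fg$.

\smallskip
\emph{Step 2: $\su(p)\subset\fg$.} For $C\in\su(r)$ and $\mu\in\Hom(W,\C^r)$ we have
\[
[C,R_4]=0,\qquad [C,\mu\wedge w]=(C\mu)\wedge w .
\]
So $\fg$ contains $(C_1\cdots C_j\nu)\wedge w$ for all $j\geq1$ and all $C_1,\dots,C_j\in\su(r)$. Since $r\geq3$, such products span $\operatorname{End}_\C(\C^r)$ over $\R$. Since $\nu$ is injective, $\fg$ contains $\mu\wedge w$ for every $\mu\in\Hom(W,\C^r)$.

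In particular $S\in\fg$, hence $R_4\in\fg$, and now all four $R_b$ lie in $\fg$. Bracketing with them shows that $\mu\wedge z_b\in\fg$ for all $\mu\in\Hom(W,\C^r)$ and all $b$. Thus $\fg$ contains the whole off-diagonal block of $\su(p)$ for the decomposition $W^{\oplus5}\oplus\C^r$. This block generates $\su(p)$.

\smallskip
Since $\fl$ projects onto $\fk$, the two steps give $\fg=\su(p)\oplus\fk$. The proof is complete.
\end{proof}

\section{Examples from symmetric spaces}

In this section we finish the proof of Theorem \ref{thm:real}. The auxiliary connection will no longer be flat.

Let $G/K$ be a simply connected irreducible Riemannian symmetric space, with $\fg=\fk\oplus\fp$. Let $G^*\supset K$ be the dual group, with Lie algebra $\fk\oplus i\fp$. We take $G$ and $G^*$ to be connected real forms of the same simply connected complex group. Put $\eps=1$ if $G$ is compact and $\eps=-1$ if not.

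Let $\beta$ be the Killing form of $\fg$. We use the inner products $-\beta$ on $\fk$ and $-\eps\beta$ on $\fp$. Let $V=\fp\oplus i\fp$, and let $H\subset SO(\fp)\subset U(V)$ be the image of $K$. If $\xi_a$ is an orthonormal basis of $\fk$, then
\begin{equation}\label{moment}
[u,v]+[u',v']=\eps\sum_aF_a(x,y)\,\xi_a\qquad\text{for } x=u+iu',\ y=v+iv' .
\end{equation}

Let $\Sigma$ be a homogeneous space with a right action of $G^*$, and assume that
\begin{equation}\label{parallelism}
\text{the vector fields generated by } i\fp \text{ form a frame of } \Sigma .
\end{equation}
On $P=G\times\Sigma$, let $\zeta'$ be the left invariant field on the first factor given by $\zeta\in\fg$. Let $\zeta''$ be the field on the second factor generated by $\zeta\in\fk\oplus i\fp$. The group $K$ acts freely on $P$ by the diagonal right action, with generators $\xi'+\xi''$. Put
\[
M=P/K,\qquad X_{u+iv}=u'+(iv)''\quad(u,v\in\fp).
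\]
By \eqref{parallelism}, the fields $X_x$, $x\in V$, frame a $K$-invariant complement to the orbits. They therefore define an $H$-structure on $M$, hence an almost Hermitian structure, together with a connection $D$ on it.

Define $B\colon\Sigma\to\Hom(\fk,\fp)$ by $\xi''=X_{iB\xi}$, and let $B^*$ be its pointwise adjoint.

\begin{proposition}\label{prop:symmetric}
The manifold $M$ is a complete Hermitian manifold, and its Bismut holonomy is contained in $H$. If $1-\eps B^*B$ is invertible at some point of $\Sigma$, then the Bismut holonomy is $H$.
\end{proposition}

\begin{proof}
For $u,v\in\fp$ we have
\[
[X_u,X_v]=[u,v]',\qquad [X_u,X_{iv}]=0,\qquad [X_{iu},X_{iv}]=-[u,v]'' .
\]
Also, for $\xi\in\fk$,
\begin{equation}\label{split}
\xi'=(\xi'+\xi'')-X_{iB\xi}.
\end{equation}
Together with \eqref{moment}, this shows that the horizontal part of $[X_x,X_y]$ corresponds to $-\eps\sum F_a(x,y)\,iB\xi_a\in V$. Hence
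\[
T^D=\sum_aF_a\otimes Y_a,\qquad Y_a=\eps\,iB\xi_a .
\]
By Lemma \ref{lem:bismut}, $M$ is Hermitian and its Bismut holonomy lies in $H$. By \eqref{bismut}, the connection form $\alpha$ of $\nabla^b$ on $P$ is given by
\[
\alpha(\xi'+\xi'')=\xi,\qquad \alpha(X_u)=0,\qquad \alpha(X_{iu})=\eps B^*u .
\]
Using \eqref{split}, its curvature form on $X_u,X_v$, for $u,v\in\fp$, is
\[
-\alpha([u,v]')=-(1-\eps B^*B)[u,v].
\]
Since $[\fp,\fp]=\fk$, these values span $\fk$ at any point where $1-\eps B^*B$ is invertible.

It remains to prove completeness. Let $c\colon[0,1)\to M$ have finite length. Its $D$-horizontal lift $\tilde c$ has velocity $X_{x(t)}$, with $\int|x(t)|\,dt<\infty$. So $\tilde c(t)=\tilde c(0)\gamma(t)$, where $\gamma$ is the curve in $G\times G^*$ that starts at the identity and has left logarithmic derivative $x(t)\in\fp\oplus i\fp$. The curve $\gamma$ has finite length for a left invariant metric, so it converges as $t\to1$. Hence $c$ converges too.
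\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}(1) for symmetric spaces]
Dual symmetric spaces have the same isotropy representation, so we may assume that $G$ is compact. Take $\Sigma=K\backslash G^*$. The Killing form of $G^*$ is negative definite on the Lie algebra of every stabilizer, and it is positive definite on $i\fp$. So $i\fp$ injects into every tangent space, and \eqref{parallelism} follows by counting dimensions.

At the point of $\Sigma$ fixed by $K$ we have $B=0$. By Proposition \ref{prop:symmetric}, the Bismut holonomy of $M$ is $H$. Note that $M$ is diffeomorphic to the tangent bundle of $G/K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}(2)]
Take $G=Spin_0(7,1)$, $K=Spin(7)$ and $G^*=Spin(8)$. Then $\eps=-1$ and $H=SO(7)$. Let $\Sigma=S^7$ be the unit sphere of a half-spin representation of $Spin(8)$.

Up to a constant factor, $i\fp\cong\R^7$ acts on this representation by Clifford multiplication. So each nonzero element of $i\fp$ acts invertibly, and it generates a nowhere vanishing field on $S^7$. This gives \eqref{parallelism}. The operator $1+B^*B$ is positive definite, so by Proposition \ref{prop:symmetric} the Bismut holonomy of $M$ is $SO(7)$.

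The group $G$ acts on $P$ from the left, and this action commutes with $K$ and preserves all the fields $X_x$. It therefore preserves the $SO(7)$-structure on $M$ and the Bismut connection. By Borel's theorem \cite{Borel}, $G$ contains a torsion-free cocompact lattice $\Lambda$. The quotient $\Lambda\backslash M$ is an $S^7$-bundle over a compact hyperbolic $7$-manifold. It is a compact Hermitian manifold of dimension $7$, and its Bismut holonomy is $SO(7)$.
\end{proof}

\end{document}
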